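\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Blind Interference Alignment for \\ Conditional Disclosure of Secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In conditional disclosure of secrets (CDS), $K$ non-communicating servers each hold part of an input. They must reveal a common secret to a user if the input satisfies a given predicate, and reveal nothing otherwise. Every predicate on $n$ bits is known to have a scheme in which each server sends a constant number of bits per secret bit, but only for secrets whose length is doubly exponential in $n$. In this paper, we give CDS schemes that resemble blind interference alignment (BIA) and show that secrets of $2^{O(n\log n)}$ bits suffice, with each server sending at most $4-\frac{4}{K}+\epsilon$ bits per secret bit. The schemes are linear and perfectly secure. Among linear schemes, the exponent of the secret length is optimal up to the factor $\log n$.
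\end{abstract}

\section{Introduction}

Interference alignment was developed for wireless networks, and has since become a tool in problems that involve no physical channel. Sun and Jafar \cite{SJ} observed that its blind form is well suited to privacy. A blind scheme works without knowledge of the listener's channel, and they used this feature to turn such schemes into protocols for private information retrieval (PIR). Here we note a similar connection for Conditional Disclosure of Secrets (CDS). We answer the question of how long a secret must be before every predicate can be handled at constant cost.

\subsection{Blind Interference Alignment}

In blind interference alignment (BIA) \cite{Jafar,GWJ}, each receiver switches among channel states according to a fixed pattern. The transmitters know the patterns but not the channel values. Suppose a symbol is sent in two channel uses. A receiver whose state is the same in both sees one observation twice, and can cancel it. A receiver whose state differs sees two distinct observations, so the symbol survives the cancellation. A BIA scheme arranges that the symbols of each stream survive at their own receiver and align at all the others.

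A standard arrangement is a grid with one axis per receiver. The state of a receiver is its own coordinate, and its stream is repeated along its own axis. The alignment is then exact, but the number of channel uses is exponential in the number of receivers.

\subsection{Conditional Disclosure of Secrets}

CDS was introduced in \cite{GIKM} to protect the database in PIR, and it is now a building block of secret sharing and attribute-based encryption \cite{GKW,ABFNP}. There are $K$ servers that share a secret $W$ and some noise. Server $j$ has an input $x_j$ and sends one signal to a user, who knows all the inputs but not the noise. The user must recover $W$ if $f(x_1,\cdots,x_K)=1$ (a qualified input), and must learn nothing about $W$ otherwise. The cost is the length of the longest signal divided by the length of the secret.

For example, take two servers with inputs $x$ and $y$, and one noise symbol $Z_{y'}$ for each possible input $y'$ of Server 2. Server 1 sends
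\[
W+\sum_{y':\,f(x,y')=0} Z_{y'},
\]
and Server 2 sends all the noise symbols except $Z_y$. The user can remove the noise exactly when $f(x,y)=1$. The scheme is expensive, because each symbol $Z_{y'}$, $y'\neq y$, is an interferer that occupies its own dimension in the signal of Server 2. This suggests that the interferers should be aligned.

Let $n$ be the total input length in bits. For a one-bit secret and an arbitrary predicate, the communication was reduced to $2^{o(n)}$ in \cite{LVW}, and recently to $2^{O(\log^2 n)}$ in \cite{PSM}. Polynomial communication is possible with quantum signals \cite{QCDS}. Repeating any of these schemes bit by bit gives a cost that grows with $n$.

Long secrets allow more. Applebaum, Arkis, Raykov and Vasudevan \cite{AARV} obtained cost $O(n)$ from the amortized branching programs of Potechin \cite{Potechin}. Applebaum and Arkis \cite{AA} then obtained cost $4$ for every predicate and every $K$ (and cost $3$ for $K=2$). Both results need secrets of length doubly exponential in $n$, and \cite{AA} shortens the secret only for special predicates, such as those of low degree. Cook and Mertz \cite{CM} reduced the number of copies in Potechin's theorem to $2^{O(n)}$, with amortized size polynomial in $n$. Through the reduction of \cite{AARV}, this points to a polynomial cost rather than a constant one. Li and Sun \cite{LS} developed an alignment view of CDS for individual predicates, with no limit on the secret length. To our knowledge, it has remained open whether constant cost is possible for all predicates with secrets of length $2^{\mathrm{poly}(n)}$.

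\subsection{Overview of Contribution}

We show that it is. The solution admits an analogy with BIA, in which every possible input $y$ of Server 2 plays the role of a receiver. Server 1 adds to the secret one stream of noise for each $y$ that is unqualified with its own input. It does so blindly, without knowing which receiver is present. Server 2 discloses the part of the noise in which the streams of all the other receivers align. What remains is the stream of the actual receiver, if it was sent, and this stream is a one-time pad for the secret. The correspondence is as follows.

\begin{center}
\begin{tabular}{c|c}
CDS & BIA\\ \hline
Input of Server 2 & Receiver\\
Positions of the disclosed noise & Switching pattern\\
Noise that the user can remove & Aligned interference\\
Noise that hides the secret & Resolvable desired signal\\
Signal length & Number of channel uses
\end{tabular}
\end{center}

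The grid pattern gives cost $2$ for two servers, but with up to $2^n$ receivers it is doubly exponentially long. We therefore give up exact alignment. The state of a receiver becomes a phase on a circle. Its own stream turns the phase by half a revolution, while every other stream turns it only slightly, and a narrow guard band absorbs the slight turns. Nearly orthogonal directions now suffice in place of orthogonal axes, and $O(n)$ dimensions hold $2^n$ of them.

The combinatorics of this pattern is not new. It is a variant of the Ruzsa--Szemer\'edi graphs \cite{RS} with induced matchings of linear size that were built by Fischer et al.\ \cite{FLN} and by Goel, Kapralov and Khanna \cite{GKK}. Ruzsa--Szemer\'edi graphs have also been used to shorten coded caching schemes \cite{STD}. Our contributions are the translation into CDS, a form of the pattern that can be distributed over any number of servers, and the resulting bounds. The secret length falls from doubly exponential to $2^{O(n\log n)}$, and the cost of \cite{AA} is improved as well.

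\section{System model}\label{sec:model}

There are $K\geq2$ servers, and Server $j$ has an input $x_j$ from a finite set $\mathcal X_j$. We are given a set of legal inputs $\mathcal I\subseteq\mathcal X_1\times\cdots\times\mathcal X_K$ with $|\mathcal I|\leq 2^n$, where $n\geq 1$ is an integer, and a predicate $f:\mathcal I\to\{0,1\}$. This includes every predicate on $n$ bits, however the bits are divided among the servers. Logarithms are to base 2.

The servers share a uniformly distributed secret $W$ of $L$ bits, and noise $Z$ that is independent of $W$. On input $x_j$, Server $j$ sends a signal $X_j^{[x_j]}$ of $\ell_j$ bits, which is a function of $(W,Z)$. For every $(x_1,\cdots,x_K)\in\mathcal I$ we require
\begin{eqnarray}
\mbox{[Correctness]} && H(W\mid X_1^{[x_1]},\cdots,X_K^{[x_K]})=0 \quad\mbox{if } f(x_1,\cdots,x_K)=1,\\
\mbox{[Security]} && I(W; X_1^{[x_1]},\cdots,X_K^{[x_K]})=0 \quad\mbox{if } f(x_1,\cdots,x_K)=0.
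\end{eqnarray}
Equivalently, security says that the distribution of the signals is the same for every value of $W$. We drop the superscripts when the inputs are clear. The cost of a scheme is
\begin{eqnarray}
\eta\triangleq\frac{\max_j\ell_j}{L}.
\end{eqnarray}
A scheme is linear if $W$ and $Z$ are uniform vectors over a finite field $\mathbb F_q$ and every signal is a linear function of $(W,Z)$. A symbol then counts as $\log q$ bits.

A scheme for $L$ bits also serves longer secrets, block by block. So the quantity of interest is the smallest $L$ at which a constant $\eta$ can be reached for all predicates.

\section{Main Result}\label{sec:main}

The following theorem bounds this length from both sides.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For all integers $K\geq 2$, $r\geq2$ and $n\geq1$, every predicate with at most $2^n$ legal inputs has a linear CDS scheme with
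\begin{eqnarray}
\eta=\Big(4-\frac4K\Big)\frac{r}{r-1},\qquad L\leq K\,(6r^2n)^{6r^2n}.
\end{eqnarray}
The values of $L$ and $\ell_1=\cdots=\ell_K$ depend only on $K,r,n$.
\item[(b)] Let $K=2$ and let $n$ be even. For all but a fraction $2^{-\Omega(2^n)}$ of the predicates on $\{0,1\}^{n/2}\times\{0,1\}^{n/2}$, every linear scheme has $\eta L>\frac13 2^{n/4}$.
\end{enumerate}
\end{theorem}

Thus, for any fixed $\epsilon>0$, two servers achieve cost $2+\epsilon$ with $L=2^{O(n\log n)}$, while linear schemes of constant cost need $L=2^{\Omega(n)}$. In terms of the size $N=2^n$ of the truth table, the secret length is $N^{O(\log\log N)}$ instead of exponential in a power of $N$. Part (a) is the new result. Part (b) is essentially the known lower bound for linear CDS \cite{GKW,BFMP}, and we include a proof for completeness.

The factor $\log n$ in the exponent can be removed if the cost is allowed to grow slowly.

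\begin{theorem}\label{thm:poly}
For $K=2$ and every $0<\gamma\leq1$, every predicate with at most $2^n$ legal inputs has a linear scheme with $\eta=O(n^\gamma)$ and $L=2^{O(n/\gamma)}$. The implied constants are absolute.
\end{theorem}

The main application in \cite{AA} is to $d$-uniform secret sharing among $P$ participants. Here all sets of more than $d$ participants must recover the secret, all smaller than $d$ must learn nothing, and an arbitrary list says which $d$-sets recover it. The other $d$-sets must learn nothing. The information ratio is the largest share size divided by the secret size. A ratio independent of $P$ was obtained in \cite{AA} for secrets of length exponential in $P^d$, and it was improved to $O(d^2)$ for long secrets in \cite{ABFNP}.

\begin{corollary}\label{cor:ss}
Let $2\leq d<P$ and $n=\lceil d\log P\rceil$. Every $d$-uniform access structure on $P$ participants has a perfect secret sharing scheme with information ratio at most $32d^2+5$ and secret length $2^{O(n\log n)}$. For fixed $d$, this length is $P^{O(\log\log P)}$.
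\end{corollary}

The proofs are in Sections \ref{sec:proof} and \ref{sec:ext}. We first illustrate the translation in the smallest setting.

\subsection{$K=2$ servers, two receivers, $\eta=2$}\label{sec:example}

Let Server 2 have an input $y\in\{1,2\}$. Take the BIA grid with four channel uses $00,01,10,11$, where the state of Receiver $y$ is the $y^{th}$ bit. The stream of Receiver $y$ is repeated across channel uses that differ in that bit alone. It therefore sees a change of state at Receiver $y$, and no change at the other receiver.

For CDS, let $W$ consist of two symbols of $\mathbb F_4$. Encode it with a $(4,2)$ MDS code into $v_{00},v_{01},v_{10},v_{11}$, and let $a_\alpha,b_\alpha$ be independent uniform noise symbols. In channel use $\alpha$, Server 1 sends $v_\alpha+a_\alpha$. For each unqualified $y$, it adds the symbol $b$ of the channel use that differs from $\alpha$ in bit $y$. Server 2 discloses $a_\alpha,b_\alpha$ for the channel uses in which its state is $0$. Suppose that $f(x,1)=1$ and $f(x,2)=0$. The signals are shown below.

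\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\alpha$ & Server 1 & Server 2, $y=1$ & Server 2, $y=2$\\ \hline
$00$ & $v_{00}+a_{00}+b_{01}$ & $a_{00},b_{00}$ & $a_{00},b_{00}$\\
$01$ & $v_{01}+a_{01}+b_{00}$ & $a_{01},b_{01}$ & \\
$10$ & $v_{10}+a_{10}+b_{11}$ & & $a_{10},b_{10}$\\
$11$ & $v_{11}+a_{11}+b_{10}$ & & \\ \hline
\end{tabular}
\end{center}

If $y=1$, the stream of Receiver 2 stays within the disclosed symbols in the first two rows. The user obtains $v_{00},v_{01}$, and hence $W$. If $y=2$, the four symbols of Server 1 are hidden by the four undisclosed symbols $b_{01},a_{01},b_{11},a_{11}$, respectively. Each server sends four symbols, so $\eta=2$.

{\it Remark: With $t$ receivers the same grid has $2^t$ channel uses, and this growth cannot be avoided as long as the alignment is exact. A pattern with $T$ channel uses and density $1/2$, as defined in Section \ref{sec:inner}, gives a graph on $2T$ vertices that is an edge-disjoint union of $t$ induced matchings of size $T/2$. Fox, Huang and Sudakov \cite{FHS} proved that such a graph has $t\leq(6+o(1))\log(2T)$. The general scheme therefore uses a density slightly below $1/2$.}

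\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outer Bound}

Let $M=2^{n/2}$ and $\Lambda=\sqrt M/3$. We count the predicates that have a linear scheme whose signals have at most $\Lambda$ bits. Apart from $f\equiv0$, such a scheme has $q\leq2^\Lambda$, and each signal has at most $\ell=\lfloor\Lambda/\log q\rfloor\geq1$ symbols.

Set all symbols of $W$ to zero except the first, which we call $s$. The signals of the two servers now span spaces $A_x$ and $B_y$ of linear forms in $(s,Z)$, each of dimension at most $\ell$. By correctness and security,
\begin{eqnarray}
f(x,y)=1\iff s\in A_x+B_y. \label{span}
\end{eqnarray}
Let $\pi$ be a uniformly random linear map from the space of all linear forms to $\mathbb F_q^t$, where $t=2\ell+n+1$. For a fixed pair $(x,y)$, it fails to be injective on $A_x+B_y+\langle s\rangle$ with probability less than $q^{2\ell+1-t}\leq2^{-n}$. So some $\pi$ is injective on all $2^n$ of these spaces, and (\ref{span}) remains true after $\pi$ is applied.

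It follows that $f$ is determined by $q$, the vector $\pi(s)$, and $\ell$ spanning vectors for each of the $2M$ spaces $\pi(A_x),\pi(B_y)$. These vectors take
\[
(2M\ell+1)\,t\log q\leq3M\Lambda(2\Lambda+n+1)=\Big(\frac23+o(1)\Big)M^2
\]
bits, and there are at most $2^\Lambda$ choices of $q$. Hence at most $2^{(2/3+o(1))M^2}$ of the $2^{M^2}$ predicates have such a scheme. This proves part (b).

\subsection{Inner Bound}\label{sec:inner}

Write $x=x_1$ and $y=(x_2,\cdots,x_K)$. Let $\mathcal Y$ be the set of all $y$ that occur in legal inputs, so that $|\mathcal Y|\leq2^n$. We first let a single server hold all of $y$, and then divide its work among Servers $2,\cdots,K$.

A {\it pattern} for $\mathcal Y$, with $T\geq 2$ channel uses and density $\rho>0$, consists of an abelian group $G$ of order $T$ and, for each $y\in\mathcal Y$, a shift $u_y\in G$ and a set $S_y\subseteq G$ of size $\rho T$, such that
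\begin{eqnarray}
\mbox{[Alignment]} && (S_y+u_{y'})\cap(S_y+u_y)=\emptyset\quad\mbox{for all } y'\neq y. \label{align}
\end{eqnarray}
In words, as seen from $S_y$, all the interfering streams fall into the complement of the positions occupied by the stream of Receiver $y$. The grid is the pattern with $G=\mathbb Z_2^{\mathcal Y}$, unit vectors $u_y$, and $S_y=\{\alpha:\alpha_y=0\}$.

\begin{lemma}\label{lem:translate}
[Translation] Given a pattern for $\mathcal Y$, every predicate $f(x,y)$ has a linear two-server scheme over $\mathbb F_q$, $q=2^{\lceil\log T\rceil}$, in which the secret has $\rho T$ symbols and each server sends $T$ symbols. In particular, $\eta=1/\rho$ and $L\leq T^2$.
\end{lemma}

{\it Proof:} Encode $W$ with a Reed--Solomon code of length $T$ and dimension $\rho T$ into $(V(\alpha))_{\alpha\in G}$. Any $\rho T$ of these symbols determine $W$. Let $Z(0,\alpha)$ and $Z(1,\alpha)$, $\alpha\in G$, be independent uniform symbols. Define
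\[
U_x=\{y':(x,y')\in\mathcal I,\ f(x,y')=0\}.
\]
Server 1 sends
\begin{eqnarray}
X_1(\alpha)=V(\alpha)+Z(0,\alpha)+\sum_{y'\in U_x}Z(1,\alpha+u_{y'}),\qquad\alpha\in G. \label{x1}
\end{eqnarray}
Server 2 sends the restriction $Z|_{R_y}$ of the noise to the set
\begin{eqnarray}
R_y=\{(0,\alpha):\alpha\in S_y\}\cup\{(1,\beta):\beta\notin S_y+u_y\}, \label{ry}
\end{eqnarray}
which has $\rho T+(1-\rho)T=T$ elements.

Let $\alpha\in S_y$. Then $(0,\alpha)\in R_y$, and (\ref{align}) shows that $(1,\alpha+u_{y'})\in R_y$ for every $y'\neq y$. Therefore, for $\alpha\in S_y$,
\begin{eqnarray}
X_1(\alpha)=V(\alpha)+{\bf 1}[y\in U_x]\,Z(1,\alpha+u_y)+(\mbox{a known function of }Z|_{R_y}). \label{clean}
\end{eqnarray}

If $f(x,y)=1$, then $y\notin U_x$. By (\ref{clean}) the user obtains $V(\alpha)$ for all $\alpha\in S_y$, and decodes $W$.

If $f(x,y)=0$, then $y\in U_x$. Condition on $W$ and $Z|_{R_y}$. The remaining noise consists of $T$ independent uniform symbols, namely $Z(1,\alpha+u_y)$ for $\alpha\in S_y$ and $Z(0,\alpha)$ for $\alpha\notin S_y$. By (\ref{clean}), the symbols $X_1(\alpha)$, $\alpha\in S_y$, determine the first group. All of $Z(1,\cdot)$ is then known, so by (\ref{x1}) the symbols $X_1(\alpha)$, $\alpha\notin S_y$, determine the second group. The map from the remaining noise to $X_1\in\mathbb F_q^T$ is thus a bijection, and $X_1$ is conditionally uniform. Since $Z|_{R_y}$ is uniform and independent of $W$, the pair $(X_1,Z|_{R_y})$ is uniform for every value of $W$.
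\hfill\QED

\medskip
Next we build a short pattern, using the nearly orthogonal directions and guard bands of \cite{FLN,GKK}. To prepare for $K>2$, we take each direction to be a product of sign vectors, one from each server. Let $\odot$ denote the coordinatewise product, and set
\[
w=3rn,\qquad m=rw=3r^2n,\qquad G=\mathbb Z_{2m}^m,\qquad T=(2m)^m.
\]

\begin{lemma}\label{lem:pattern}
[Pattern] There are vectors $\sigma_j(v)\in\{\pm1\}^m$, for $2\leq j\leq K$ and $v\in\mathcal X_j$, with the following property. For $y=(x_2,\cdots,x_K)\in\mathcal Y$ and $\alpha\in G$, put
\begin{eqnarray*}
u_y&=&\sigma_2(x_2)\odot\cdots\odot\sigma_K(x_K),\\
\phi_y(\alpha)&=&\langle u_y,\alpha\rangle \bmod 2m,\\
S_y&=&\phi_y^{-1}(\{0,\cdots,m-w-1\}).
\end{eqnarray*}
Then these form a pattern of density $\rho=\frac{r-1}{2r}$, and
\begin{eqnarray}
S_y+u_y=\phi_y^{-1}(\{m,\cdots,2m-w-1\}). \label{own}
\end{eqnarray}
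\end{lemma}

{\it Proof:} Choose all the $\sigma_j(v)$ independently and uniformly. If $y\neq y'$, they differ at some server, so $u_y\odot u_{y'}$ is uniform on $\{\pm1\}^m$. By Hoeffding's inequality, the integer inner product satisfies
\[
\Pr\big(|\langle u_y,u_{y'}\rangle|>w\big)\leq2e^{-w^2/(2m)}=2e^{-3n/2}.
\]
There are fewer than $4^n/2$ unordered pairs, and $4<e^{3/2}$. So we can fix a choice for which
\begin{eqnarray}
|\langle u_y,u_{y'}\rangle|\leq w\quad\mbox{for all }y\neq y'. \label{near}
\end{eqnarray}

The entries of $u_y$ are $\pm1$, so $\phi_y$ is a homomorphism onto $\mathbb Z_{2m}$. Hence $S_y$ has density $\frac{m-w}{2m}=\frac{r-1}{2r}$. Adding $u_y$ increases $\phi_y$ by $\langle u_y,u_y\rangle=m$, which gives (\ref{own}). For $y'\neq y$, (\ref{near}) shows that $\phi_y$ maps $S_y+u_{y'}$ into $\{-w,\cdots,m-1\}$. Modulo $2m$, this interval is the complement of the interval in (\ref{own}). This proves (\ref{align}).
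\hfill\QED

\medskip
It remains to deliver $Z|_{R_y}$ when no single server knows $y$. We use a chain of pads, as in the randomization of permutation branching programs \cite{Kilian} and its uses in CDS \cite{AARV,AA}.

\begin{lemma}\label{lem:chain}
[Distribution] For the pattern of Lemma \ref{lem:pattern}, the scheme of Lemma \ref{lem:translate} can be carried out by $K$ servers. Servers $1$ and $K$ send $T$ symbols each, and each of the other servers sends $2T$ symbols.
\end{lemma}

{\it Proof:} Let $\Omega=\{0,1\}\times G$. A sign vector $\sigma$ permutes $\Omega$ by $\sigma(b,\alpha)=(b,\sigma\odot\alpha)$. Write $\Sigma(\alpha)$ for the sum of the coordinates of $\alpha$ modulo $2m$, and define
\begin{eqnarray*}
R&=&\{(0,\alpha):\Sigma(\alpha)\in\{0,\cdots,m-w-1\}\}\\
&&\cup\ \{(1,\beta):\Sigma(\beta)\notin\{m,\cdots,2m-w-1\}\}.
\end{eqnarray*}
This set has $T$ elements and does not depend on $y$. Since $\phi_y(\alpha)=\Sigma(u_y\odot\alpha)$, equations (\ref{ry}) and (\ref{own}) give
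\begin{eqnarray}
\omega\in R_y\iff u_y\,\omega\in R. \label{move}
\end{eqnarray}

Let $Z_1=Z$, and let $Z_2,\cdots,Z_{K-1}\in\mathbb F_q^\Omega$ be independent uniform pads. Abbreviate $\sigma_j=\sigma_j(x_j)$. Server 1 sends (\ref{x1}). Server $j$, for $2\leq j\leq K-1$, sends
\[
X_j(\omega)=Z_{j-1}(\omega)-Z_j(\sigma_j\omega),\qquad\omega\in\Omega.
\]
Server $K$ sends $Z_{K-1}(\omega)$ for the $T$ positions $\omega$ with $\sigma_K\omega\in R$. Each signal depends only on the input of its own server.

Given $\omega_1\in\Omega$, define $\omega_j=\sigma_j\omega_{j-1}$ for $2\leq j\leq K$, so that $\omega_K=u_y\omega_1$. The pads telescope:
\begin{eqnarray}
Z(\omega_1)=\sum_{j=2}^{K-1}X_j(\omega_{j-1})+Z_{K-1}(\omega_{K-1}). \label{tele}
\end{eqnarray}
Server $K$ sends the last term exactly when $\omega_K\in R$, that is, by (\ref{move}), exactly when $\omega_1\in R_y$. The map $\omega_1\mapsto\omega_{K-1}$ is a bijection. So, given $X_2,\cdots,X_{K-1}$, the signal $X_K$ and the vector $Z|_{R_y}$ determine each other.

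For each fixed $(W,Z)$, the map from $(Z_2,\cdots,Z_{K-1})$ to $(X_2,\cdots,X_{K-1})$ is a bijection. These signals are therefore uniform and independent of $(W,Z)$. Consequently, what the user sees is equivalent to $(X_1,Z|_{R_y})$ together with symbols independent of $(W,Z)$. Correctness and security now follow from Lemma \ref{lem:translate}.
\hfill\QED

\medskip
Finally, we balance the load. Divide the secret into $K$ blocks of $\rho T$ symbols. Apply Lemma \ref{lem:chain} to each block with independent noise, rotating the roles of the servers cyclically from one block to the next. Lemma \ref{lem:pattern} is applied separately for each rotation, with the same $m$, $T$ and $\rho$. Every server is first once and last once, so it sends $2T+(K-2)2T=(2K-2)T$ symbols in total. Hence
\begin{eqnarray*}
\eta&=&\frac{(2K-2)T}{K\rho T}=\Big(4-\frac4K\Big)\frac{r}{r-1},\\
L&=&K\rho T\lceil\log T\rceil\leq KT^2=K(6r^2n)^{6r^2n}.
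\end{eqnarray*}
This proves part (a). Without the rotation, only Server 1 needs to know the secret. The cost is then $\frac{2r}{r-1}$ for $K=2$, and $\frac{4r}{r-1}$ for $K>2$.

\section{Proofs of Theorem \ref{thm:poly} and Corollary \ref{cor:ss}}\label{sec:ext}

\subsection{Secrets of Length $2^{O(n)}$}

We replace the sign vectors by integer points on a sphere, in the manner of Behrend \cite{Behrend}. This lowers the dimension, and it lowers the density as well. Let $b=\max(8,\lceil\frac\gamma2\log n\rceil)$ and $B=2^b$. Let $m$ be the least multiple of $4$ with $m\geq4n/b+8$.

A Hamming ball of radius $m/2$ in $\{1,\cdots,B\}^m$ has at most $2^mB^{m/2}$ points. A greedy choice therefore gives $B^{m/2}2^{-m}$ vectors at pairwise Hamming distance at least $m/2$. Their squared norms take at most $mB^2$ values. So some value $M\leq mB^2$ is shared by a set of vectors whose size has logarithm at least
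\[
\frac{mb}{2}-m-\log m-2b\ \geq\ \frac{mb}{4}-2b\ \geq\ n,
\]
where we used $m+\log m\leq2m\leq mb/4$. Assign distinct vectors $u_y$ from this set to the elements of $\mathcal Y$. For $y\neq y'$,
\begin{eqnarray}
0\leq\langle u_y,u_{y'}\rangle=M-\frac12\|u_y-u_{y'}\|^2\leq M-\frac m4. \label{sphere}
\end{eqnarray}

By Bertrand's postulate, there is a prime $Q$ with $M+m/4<Q\leq3mB^2$. Put $G=\mathbb Z_Q^m$ and $\phi_y(\alpha)=\langle u_y,\alpha\rangle\bmod Q$. The entries of $u_y$ lie between $1$ and $M<Q$, so $\phi_y$ is onto. Thus $S_y=\phi_y^{-1}(\{0,\cdots,m/4-1\})$ has density $\rho=\frac{m}{4Q}\geq\frac1{12B^2}$.

On $S_y+u_y$, the map $\phi_y$ takes values in $\{M,\cdots,M+m/4-1\}$. On $S_y+u_{y'}$, by (\ref{sphere}), it takes values in $\{0,\cdots,M-1\}$. These ranges are disjoint modulo $Q$, so (\ref{align}) holds. Lemma \ref{lem:translate} gives $\eta\leq12B^2=O(n^\gamma)$ and
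\[
\log L\leq2m\log Q\leq2\Big(\frac{4n}b+12\Big)\big(\log(3m)+2b\big)=O(n/\gamma).
\]
The last step uses $\log(3m)=O(1+\log n)=O(b/\gamma)$ and $b=O(n)$. Theorem \ref{thm:poly} follows.

\subsection{Uniform Secret Sharing}

The reduction from secret sharing to CDS is modeled on those of \cite{AA,ABFNP}. We give it in full to keep track of the secret length. By a $t$-threshold sharing we mean Shamir's scheme \cite{Shamir}. Its shares are as long as the shared value, any $t$ shares determine that value, and fewer than $t$ shares are uniform whatever the value is.

Let $K=d^2$. Given a coloring of the participants with $K$ colors, call a $d$-set {\it rainbow} if its members have distinct colors. Under a random coloring, a fixed $d$-set is rainbow with probability at least $1-\binom d2/d^2>1/2$. Take $8n$ independent colorings. By Hoeffding's inequality, the set is rainbow in fewer than $2n$ of them with probability at most $e^{-n}<P^{-d}$. So we can fix $8n$ colorings such that every $d$-set is rainbow in at least $2n$ of them.

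Let $L_0$ be the secret length of Theorem \ref{thm:main}(a) for these $K$ and $n$, with $r=2$. The signals then have between $L_0$ and $8L_0$ bits. Since $L_0\geq2^n$, fields of these bit lengths are large enough for all the codes used below.

The secret to be shared has $2nL_0=2^{O(n\log n)}$ bits. Give each participant a share in a $(d+1)$-threshold sharing of it, which takes care of all sets larger than $d$. Also encode it with an $(8n,2n)$ Reed--Solomon code into pieces of $L_0$ bits, one for each coloring. The pieces are handled with independent randomness, as follows.

Fix a coloring, and write its piece as $s=s'+s''$ with $s'$ uniform. Consider a CDS instance with one server for each color. The input of Server $j$ is either a participant of color $j$ or the symbol $\bot$. Each rainbow $d$-set defines a legal input, with $\bot$ at the colors that it misses, and this input is qualified exactly when the set is authorized. There are at most $P^d\leq2^n$ legal inputs. Apply Theorem \ref{thm:main}(a) with secret $s'$. A participant $v$ of color $j$ receives
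\begin{enumerate}
\item the signal $X_j^{[v]}$;
\item the $j^{th}$ share in a $d$-threshold sharing of $s''$ among the $K$ colors;
\item for each color $i\neq j$, a share in a $d$-threshold sharing of $X_i^{[\bot]}$ among the participants whose color is not $i$.
\end{enumerate}

A rainbow $d$-set recovers $s''$, and it recovers $X_i^{[\bot]}$ for every color $i$ that it misses. For a color $i$ that it contains, it has only $d-1$ shares of $X_i^{[\bot]}$, and these are independent noise. So it holds $s''$ and the signals of its own legal input, and nothing else of use. If the set is authorized, it obtains $s$. It does so for at least $2n$ colorings, and thus recovers the secret. If the set is unauthorized, those signals are independent of $s'$, and so $s''=s-s'$ reveals nothing about $s$.

Any other set of at most $d$ participants contains fewer than $d$ colors. Its shares of $s''$ are independent noise, and the rest of what it holds for this coloring depends only on $s'$ and independent randomness. Hence it too learns nothing about $s$.

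The view of an unauthorized set therefore has the same distribution for every secret. Each share has at most $8n(8K+1)L_0+2nL_0$ bits, so the information ratio is at most $32d^2+5$. This proves Corollary \ref{cor:ss}.

\section{Discussion}\label{sec:disc}

BIA-like patterns translate into CDS schemes, with the density of the pattern setting the cost and its length setting the length of the secret. Approximate alignment makes the patterns short. As a result, every predicate can be handled at constant cost with a secret that is quasi-polynomial in the size of its truth table. For two servers and linear schemes, the shortest such secret in the worst case satisfies $\log L=n^{1+o(1)}$. At cost $O(n^\gamma)$, for fixed $0<\gamma\leq 1$, it satisfies $\log L=\Theta(n)$.

Three points are not settled here. First, at constant cost a factor $\log n$ separates the exponents of the inner and outer bounds. It arises because each of the $\Theta(n)$ coordinates in Lemma \ref{lem:pattern} takes $\Theta(n)$ values. Second, we do not claim that the constant $4-\frac4K$ is optimal. Third, the outer bound applies only to linear schemes. Nonlinear schemes are far more efficient for one-bit secrets \cite{LVW,PSM}, and they may reach constant cost with secrets much shorter than $2^{n/4}$.

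\end{document}
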